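\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\LoF}{\mathcal{L}}
\newcommand{\covecs}{\mathcal{C}}
\newcommand{\topes}{\mathcal{T}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\EP}[1]{E_{#1}^{\mathsf{A}}}
\newcommand{\zero}{\mathrm{z}}

\title[The Eulerian bound for coarse flag polynomials]{An elementary proof of the Eulerian bound for coarse flag polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coarse flag polynomial, Eulerian polynomials, half-open cones, oriented matroids}
\subjclass[2020]{05B35, 52C40}

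\begin{document}

\begin{abstract}
K\"uhne and Maglione proved that the normalized coarse flag polynomial of an
orientable matroid at $Y=1$ is palindromic and dominates the Eulerian
polynomial, with equality exactly for simplicial matroids. Their proof rests
on the Ehrenborg--Karu inequality for the $cd$-index of Gorenstein* lattices.
We give a short proof from the covector axioms that uses no $cd$-index,
sheaves, or topology. A complete flag of faces cuts the boundary of a tope
into pieces, one for each term in the recurrence for permutations with a
prescribed first letter, and the bound follows by comparing term by term.
\end{abstract}

\maketitle

\section{Introduction}

Flag Hilbert--Poincar\'e series were introduced by Maglione and
Voll~\cite{MV} in their study of Igusa zeta functions of hyperplane
arrangements. They found that, for Coxeter arrangements, Eulerian polynomials
appear in the numerator of a coarsening of this series. K\"uhne and
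Maglione~\cite{KM} explained this as the equality case of an inequality for
all orientable matroids, which they deduced from a deep theorem on the
$cd$-index. Here we prove their result by a direct induction on the rank.

\subsection{The coarse flag polynomial}

Throughout, $M$ is a matroid of rank $r\geq 1$ on a finite set $E$. Its
lattice of flats $\LoF(M)$ has least element $\hat{0}$, greatest element
$\hat{1}$, rank function $r(\cdot)$, and M\"obius function $\mu$. For flats
$G\leq G'$, the Poincar\'e polynomial of the minor $(M|G')/G$ is
\[
  \pi_{[G,G']}(Y)=\sum_{G\leq K\leq G'}\mu(G,K)(-Y)^{r(K)-r(G)},
\]
and $\pi_M=\pi_{[\hat{0},\hat{1}]}$. A \emph{flag} in a poset is a chain. For
a possibly empty flag $F=(G_1<\dots<G_k)$ in
$\LoF(M)\setminus\{\hat{0},\hat{1}\}$, put
$\pi_F=\prod_{i=0}^k\pi_{[G_i,G_{i+1}]}$, with $G_0=\hat{0}$ and
$G_{k+1}=\hat{1}$. Summing over all such flags gives the \emph{coarse flag
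polynomial}
\[
  \Num_M(Y,T)=\sum_F \pi_F(Y)\,T^{|F|}(1-T)^{r-1-|F|}.
\]
The matroid $M$ is \emph{orientable} if it underlies an oriented matroid. It
is \emph{simplicial} if this oriented matroid can be chosen so that the faces
of each tope form a Boolean lattice.

\subsection{Main results}

Inequalities between polynomials are meant coefficient-wise. The Eulerian
polynomial $\EP{r}(T)$ enumerates the permutations of $r$ letters by their
number of descents. Our goal is the following theorem.

\begin{thm}[{K\"uhne--Maglione~\cite[Thm.~1.2]{KM}}]\label{thm:main}
Every orientable matroid $M$ of rank $r$ satisfies
\[
  \EP{r}(T)\leq \frac{\Num_M(1,T)}{\pi_M(1)},
\]
with equality if and only if $M$ is simplicial. Furthermore,
\[
  T^{r-1}\Num_M(1,T^{-1})=\Num_M(1,T).
\]
\end{thm}

In the statement in~\cite{KM}, the factor $T^{r-1}$ is misprinted on the
other side of the last identity; the form above is the one proved there.

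The idea of our proof is to strengthen the inequality so that it can be
proved by induction. For a set $D$ of covectors of rank at most $d$ (see
Section~\ref{sec:prelim}), let
\begin{equation}\label{eqn:h}
  h_d(D)=\sum_{k\geq 0}\;\sum_{\substack{0=U_0<U_1<\dots<U_k\\ U_k\in D}}
  T^k(1-T)^{d-k}.
\end{equation}
The inner sum is over flags of covectors, of which only the last member is
required to lie in $D$. Thus $h_d$ is additive on disjoint unions. For
$0\leq t\leq d$, let $A_{d,t}(T)$ enumerate by descents the permutations of
$\{0,\dots,d\}$ with first letter $t$. In particular, $A_{r,0}=\EP{r}$.

\begin{thm}\label{thm:interval}
Let $V\leq X$ be covectors of an oriented matroid, of ranks $t$ and $d$
respectively. Then
\[
  A_{d,t}(T)\leq h_d([V,X]),
\]
with equality if and only if $[0,X]$ is a Boolean lattice.
\end{thm}

The inequality in Theorem~\ref{thm:main} is the case $V=0$, summed over all
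topes $X$.

\subsection{Other approaches}

The proof in~\cite{KM}, the only one we know of in the literature, has two
steps. The first writes $\Num_M(1,T)$ as a sum over topes. We keep this step
and prove it in Proposition~\ref{prop:topes}. The second uses that the face
lattice of a tope is Cohen--Macaulay and Eulerian, and applies the theorem of
Ehrenborg and Karu~\cite{EK} that Boolean lattices minimize the $cd$-index
among such lattices. That theorem builds on the sheaf-theoretic methods of
Karu~\cite{Karu}. The equality case then needs separate bounds on face
numbers. Section~\ref{sec:cones} replaces the whole second step. It does not
recover the stronger inequality for the $cd$-index.

For polytopes, the $cd$-index inequality is due to Billera and
Ehrenborg~\cite{BE}, which suffices for real arrangements. Dorpalen-Barry,
Maglione, and Stump~\cite{DMS} interpret the coefficients of $\Num_M(Y,T)$
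for all matroids. Their results yield the palindromicity and the weaker lower
bound $(1+T)^{r-1}$; the Eulerian bound fails in that generality.

Several of our tools are classical. Lemma~\ref{lem:cut} is a partition form
of the shellability of topes, due to Edmonds, Mandel, and Lawrence;
see~\cite[Sec.~4.3]{OM}. Lemma~\ref{lem:recursion} is an enumerative form of
the recursive coatom orderings of Bj\"orner and Wachs~\cite{BjW}. Related
recursive decompositions prove nonnegativity of the $cd$-index
in~\cite{Stanley:cd, CGS, GW}. Brenti and Welker~\cite{BW} brought the
polynomials $A_{d,t}$ into the study of barycentric subdivisions, and upper
intervals of face lattices occur as relative complexes in the stable
shellings of Hlavacek and Solus~\cite{HS}. What we add is the observation
that each step of a complete flag supplies a part that is again an interval
(Corollary~\ref{cor:interval}), and that these parts alone account for the
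Eulerian polynomial.

\subsection{Structure of the article}

Section~\ref{sec:prelim} fixes notation and lists the textbook facts we use.
Theorem~\ref{thm:interval} is proved in Section~\ref{sec:cones}, and
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:coarse}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Oriented matroids}

Let $U,V\in\{+,-,0\}^E$. We write $\zero(U)=\{e : U_e=0\}$ and
$S(U,V)=\{e : U_e=-V_e\neq 0\}$. The composition $U\circ V$ arises from $U$
by replacing its zero entries with the corresponding entries of $V$, so
$\zero(U\circ V)=\zero(U)\cap\zero(V)$. We write $U\leq V$ if
$U_e\in\{0,V_e\}$ for all $e$.

An \emph{oriented matroid} is given by a set $\covecs\subseteq\{+,-,0\}^E$ of
\emph{covectors} that contains $0$, is closed under negation and composition,
and satisfies \emph{elimination}: for $U,V\in\covecs$ and $e\in S(U,V)$, some
$Z\in\covecs$ has $Z_e=0$ and agrees with $U\circ V$ outside $S(U,V)$. The
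maximal covectors are the \emph{topes}, and they form the set $\topes$. We use
three standard facts from~\cite[Ch.~3--4]{OM}. Only the first is needed for
Theorem~\ref{thm:interval}.
\begin{itemize}
  \item[(O1)] The zero sets of the covectors are the flats of a matroid $M$,
  the \emph{underlying matroid}.
  \item[(O2)] For flats $G\subseteq G'$, the covectors vanishing on $G$,
  restricted to $G'\setminus G$, form an oriented matroid with underlying
  matroid $(M|G')/G$.
  \item[(O3)] (Las Vergnas--Zaslavsky~\cite[Thm.~4.6.1]{OM}) We have
  $|\topes|=\pi_M(1)$.
\end{itemize}

The \emph{rank} of a covector $X$ is $\rho(X)=r-r(\zero(X))$. It is strictly
increasing on $\covecs$, and the topes are the covectors with zero set
$\hat{0}$, that is, of rank $r$. A \emph{facet} of $X$ is a covector $X'<X$
of rank $\rho(X)-1$. Intervals of covectors are taken in~$\covecs$.

\subsection{Eulerian polynomials}

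Delete the first letter $t$ from a permutation of $\{0,\dots,d\}$, and lower
the letters greater than $t$ by one. If the result starts with $j$, then a
descent was lost exactly when $j<t$. This gives the well-known recurrence
(cf.~\cite[Lem.~2.5]{BW})
\begin{equation}\label{eqn:Eulerian}
  A_{0,0}=1,\qquad
  A_{d,t}=T\sum_{j=0}^{t-1}A_{d-1,j}+\sum_{j=t}^{d-1}A_{d-1,j}
  \quad (d\geq 1).
\end{equation}

\section{Half-open cones}\label{sec:cones}

For covectors $X$ and $B$ with $\zero(X)=\zero(B)$, we call
\[
  H(X,B)=\{U\in\covecs : U\leq X \text{ and }
  \zero(U)\cap S(X,B)=\varnothing\}
\]
a \emph{half-open cone} of rank $\rho(X)$. In a real arrangement, it consists
of the faces of $X$ that lie on no hyperplane separating $X$ from $B$. The set
$H(X,B)$ contains $X$ and is closed upwards in $[0,X]$. If $V\leq X$, then
$S(X,(-V)\circ X)=E\setminus\zero(V)$, so
\begin{equation}\label{eqn:interval}
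  H(X,(-V)\circ X)=[V,X].
\end{equation}
In particular, $H(X,X)=[0,X]$ and $H(X,-X)=\{X\}$.

\subsection{Partitions}

\begin{lem}\label{lem:cut}
Let $X,B,C$ be covectors with the same zero set, and suppose that
$S(X,B)\subseteq S(X,C)$. Then $H(X,B)\setminus H(X,C)$ is a possibly empty
disjoint union of half-open cones of rank $\rho(X)-1$.
\end{lem}

\begin{proof}
We induct on the size of $S(B,C)=S(X,C)\setminus S(X,B)$. If this set is
empty, there is nothing to prove, so let $e\in S(B,C)$. Put $G=\zero(X)$, let
$G'$ be the smallest flat containing $G\cup\{e\}$, and put $P=G'\setminus G$.
Note that $G'$ covers $G$.

Elimination gives a covector $Z$ with $Z_e=0$ that agrees with $B$ and $C$
outside $S(B,C)$. The flat $\zero(Z)$ contains $G'$. Let $W=Z\circ Z'$, where
$Z'$ is any covector with zero set $G'$. Then $\zero(W)=G'$, and $W$ still
agrees with $B$ and $C$ outside $S(B,C)$. Hence $P\subseteq S(B,C)$, so that
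$B=X$ and $C=-X$ on $P$. The covectors $B'=W\circ B$ and $C'=W\circ C$ have
zero set $G$ and satisfy
\[
  S(X,B)\subseteq S(X,B')=S(X,W)\subsetneq S(X,W)\cup P
  =S(X,C')\subseteq S(X,C).
\]
The four corresponding half-open cones are nested, and the induction
hypothesis applies to the pairs $(B,B')$ and $(C',C)$.

It remains to treat $D=H(X,B')\setminus H(X,C')$. This set consists of the
covectors $U\leq X$ whose zero set misses $S(X,W)$ and meets $P$. As $G'$
covers $G$, a flat that contains $G$ and meets $P$ contains all of $P$. Let
$X'$ be the sign vector obtained from $X$ by setting the entries in $P$ to
zero. Then $\zero(X')=\zero(W)$ and
\[
  D=\{U\in\covecs : U\leq X'\text{ and }\zero(U)\cap S(X',W)=\varnothing\}.
\]
If $D$ has an element $U$, then $X'=U\circ W$ is a covector, and $D=H(X',W)$
is a half-open cone of rank $\rho(X)-1$.
\end{proof}

\begin{cor}\label{cor:interval}
Let $U<V\leq X$ be covectors. Then $[U,X]\setminus[V,X]$ is a disjoint union
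of half-open cones of rank $\rho(X)-1$, one of which is an interval $[U,X']$.
In particular, $X'$ is a facet of $X$ that lies above $U$ but not above $V$.
\end{cor}

\begin{proof}
The partition exists by~\eqref{eqn:interval} and Lemma~\ref{lem:cut}. Let
$H(X',W)$ be the part containing $U$. All of its elements lie above $U$, and
it is closed upwards in $[0,X']$. So it equals $[U,X']$.
\end{proof}

Taking $V=X$ shows that every $U<X$ lies below a facet of $X$. Hence
$\covecs$ is graded by $\rho$.

\subsection{The lower bound}

\begin{lem}\label{lem:recursion}
Let $H=H(X,B)$ be a half-open cone of rank $d$. Then $h_d(H)$ is nonzero and
has nonnegative coefficients. If $d\geq 1$, then
\begin{equation}\label{eqn:recursion}
  h_d(H)=T\,h_{d-1}([0,X]\setminus H)+h_{d-1}(H\setminus\{X\}).
\end{equation}
\end{lem}

\begin{proof}
If $d=0$, then $H=\{0\}$ and $h_0(H)=1$. Let $d\geq 1$. In~\eqref{eqn:h}, the
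flags ending at $X$ contribute $T\,h_{d-1}([0,X]\setminus\{X\})$, and the
other flags contribute $(1-T)\,h_{d-1}(H\setminus\{X\})$. Adding these
gives~\eqref{eqn:recursion}. By Lemma~\ref{lem:cut}, both
\[
  [0,X]\setminus H=H(X,X)\setminus H(X,B)
  \quad\text{and}\quad
  H\setminus\{X\}=H(X,B)\setminus H(X,-X)
\]
are disjoint unions of half-open cones of rank $d-1$. One of the two sets
contains $0$, so the first claim follows by induction on $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
We induct on $d$. For $d=0$, both sides are $1$ and $[0,X]$ is Boolean. For
$d\geq 1$, choose a flag $0=V_0<V_1<\dots<V_d=X$ with $V_t=V$. The sets
\[
  D_j=[V_j,X]\setminus[V_{j+1},X]\qquad (0\leq j\leq d-1)
\]
partition $[0,X]\setminus\{X\}$, and~\eqref{eqn:recursion} becomes
\begin{equation}\label{eqn:flag}
  h_d([V,X])=T\sum_{j=0}^{t-1}h_{d-1}(D_j)+\sum_{j=t}^{d-1}h_{d-1}(D_j).
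\end{equation}
By Corollary~\ref{cor:interval}, each $D_j$ is a disjoint union of half-open
cones of rank $d-1$, one of which is $[V_j,X_j]$ for a facet $X_j$ of $X$.
Lemma~\ref{lem:recursion} and the induction hypothesis give
\[
  h_{d-1}(D_j)\geq h_{d-1}([V_j,X_j])\geq A_{d-1,j}.
\]
Comparing~\eqref{eqn:flag} with~\eqref{eqn:Eulerian} proves the inequality.
Since every part contributes a nonzero polynomial, equality holds if and only
if
\begin{equation}\label{eqn:equality}
  D_j=[V_j,X_j]\ \text{ and }\ [0,X_j]\text{ is Boolean, for all } j.
\end{equation}

Suppose $[0,X]$ is Boolean. Identify it with the lattice of subsets of
$\{1,\dots,d\}$ so that $V_j=\{1,\dots,j\}$. Then $D_j$ is the interval from
$V_j$ to the complement of $\{j+1\}$, and~\eqref{eqn:equality} holds.

Conversely, assume~\eqref{eqn:equality}. Then $X_0,\dots,X_{d-1}$ are the
only facets of $X$, and $[0,X]$ has $1+\sum_{j}2^{d-1-j}=2^d$ elements.
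Consider the order-preserving map $\phi(U)=\{j : U\not\leq X_j\}$ from
$[0,X]$ to the lattice of subsets of $\{0,\dots,d-1\}$. If $U'\not\leq U$,
then $U<U\circ U'\leq X$. By Corollary~\ref{cor:interval}, some facet lies
above $U$ but not above $U\circ U'$, and hence not above $U'$. Thus
$\phi(U')\not\subseteq\phi(U)$. So $\phi$ is an order embedding between
posets of size $2^d$, and therefore an isomorphism.
\end{proof}

\section{Coarse flag polynomials}\label{sec:coarse}

The next identity is~\cite[Prop.~4.3]{KM}. The count behind it goes back to
Bayer and Sturmfels~\cite{BS}; see also~\cite[Prop.~4.6.2]{OM}.

\begin{prop}\label{prop:topes}
If $M$ underlies an oriented matroid with set of topes $\topes$, then
\[
  \Num_M(1,T)=\sum_{\tau\in\topes}h_r([0,\tau]).
\]
\end{prop}

\begin{proof}
By~\eqref{eqn:recursion}, $h_r([0,\tau])=h_{r-1}([0,\tau]\setminus\{\tau\})$.
So the right side is the sum of $T^k(1-T)^{r-1-k}$ over all flags
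$0=U_0<\dots<U_{k+1}$ ending at a tope. Each of them lies over a flag
$F=(\zero(U_k)<\dots<\zero(U_1))$ in $\LoF(M)\setminus\{\hat{0},\hat{1}\}$.
We must show that exactly $\pi_F(1)$ of them lie over a given $F$.

Fix a covector $U$ with zero set $G'$ and a flat $G\subsetneq G'$.
Restriction to $G'\setminus G$ sends the covectors $U'\geq U$ with zero set
$G$ to topes of the oriented matroid in (O2). This map is injective because
$U'$ agrees with $U$ outside $G'$. It is surjective because each such tope
has no zero entry and is the restriction of a covector $W$ vanishing on $G$,
so we can take $U'=U\circ W$. By (O3), there are $\pi_{[G,G']}(1)$ choices
for $U'$. Choosing $U_1,\dots,U_{k+1}$ in turn gives $\pi_F(1)$ flags.
\end{proof}

The palindromicity needs no orientation. We adapt the usual reciprocity
argument for Eulerian posets~\cite[Sec.~3.16]{Stanley:EC1}.

\begin{prop}\label{prop:palindromic}
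Every matroid $M$ of rank $r\geq 1$ satisfies
$T^{r-1}\Num_M(1,T^{-1})=\Num_M(1,T)$.
\end{prop}

\begin{proof}
We work with matrices indexed by $\LoF(M)$. Let $\zeta=\mu^{-1}$ be the zeta
matrix, and let $J$ be diagonal with entries $(-1)^{r(G)}$. The matrix
$\Pi=J\mu J\zeta$ has $(G,G')$-entry $\pi_{[G,G']}(1)$ if $G\leq G'$, and $0$
otherwise. It is unitriangular, and $\Pi^{-1}=\mu J\zeta J=J\Pi J$. Put
\[
  R(T)=(I-T\Pi)^{-1}=\sum_{k\geq 0}\frac{T^k}{(1-T)^{k+1}}(\Pi-I)^k.
\]
Its $(\hat{0},\hat{1})$-entry is $g(T)=T\,\Num_M(1,T)/(1-T)^{r+1}$. Since
\[
  JR(T^{-1})J=\bigl(I-(T\Pi)^{-1}\bigr)^{-1}=I-R(T),
\]
we have $(-1)^rg(T^{-1})=-g(T)$, which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose any oriented matroid with underlying matroid $M$. By
Proposition~\ref{prop:topes}, Theorem~\ref{thm:interval}, and (O3),
\[
  \Num_M(1,T)=\sum_{\tau\in\topes}h_r([0,\tau])
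  \geq|\topes|\,A_{r,0}(T)=\pi_M(1)\,\EP{r}(T),
\]
with equality if and only if $[0,\tau]$ is Boolean for every tope $\tau$. As
the orientation was arbitrary, equality holds if and only if $M$ is
simplicial. The last assertion is Proposition~\ref{prop:palindromic}.
\hfill$\square$

\subsection{Example}

Let $X$ be a chamber that is a cone over an $m$-gon, and let $V_1<V_2$
correspond to a vertex and an edge. Then $D_2=\{V_2\}$, and $D_1$ consists of
$V_1$ and the other edge through it. The set $D_0$ of faces avoiding $V_1$ is
a path with $m-2$ edges. It splits into one closed edge, which includes the
face $0$, and $m-3$ edges that each keep one endpoint. So~\eqref{eqn:flag}
reads
\[
  h_3([0,X])=\underbrace{(1+T)+(m-3)\,2T}_{D_0}+\underbrace{2T}_{D_1}
  +\underbrace{T+T^2}_{D_2}=\EP{3}(T)+2(m-3)T.
\]
The three intervals $[V_j,X_j]$ contribute $\EP{3}(T)=1+4T+T^2$, and the
remaining $m-3$ parts make up the excess.

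\begin{thebibliography}{99}

\bibitem{BS}
M.~Bayer and B.~Sturmfels.
Lawrence polytopes.
\emph{Canad. J. Math.}, 42:62--79, 1990.

\bibitem{BE}
L.~J. Billera and R.~Ehrenborg.
Monotonicity of the cd-index for polytopes.
\emph{Math. Z.}, 233:421--441, 2000.

\bibitem{OM}
A.~Bj\"orner, M.~Las~Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler.
\emph{Oriented matroids}.
Cambridge University Press, second edition, 1999.

\bibitem{BjW}
A.~Bj\"orner and M.~Wachs.
On lexicographically shellable posets.
\emph{Trans. Amer. Math. Soc.}, 277:323--341, 1983.

\bibitem{BW}
F.~Brenti and V.~Welker.
$f$-vectors of barycentric subdivisions.
\emph{Math. Z.}, 259:849--865, 2008.

\bibitem{CGS}
F.~Caster, D.~Guyer, and J.~A. Samper.
Poset partitions and the combinatorics of the cd-index.
arXiv:2602.02913, 2026.

\bibitem{DMS}
G.~Dorpalen-Barry, J.~Maglione, and C.~Stump.
The Poincar\'e-extended ab-index. With an appendix by R.~I. Liu.
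arXiv:2301.05904, 2023.

\bibitem{EK}
R.~Ehrenborg and K.~Karu.
Decomposition theorem for the cd-index of Gorenstein* posets.
\emph{J. Algebraic Combin.}, 26:225--251, 2007.

\bibitem{GW}
D.~Guyer and A.~Waugh.
Interpretations of the cd-index.
arXiv:2610.25491, 2026.

\bibitem{HS}
M.~Hlavacek and L.~Solus.
Subdivisions of shellable complexes.
\emph{J. Combin. Theory Ser. A}, 186:105553, 2022.

\bibitem{Karu}
K.~Karu.
The cd-index of fans and posets.
\emph{Compos. Math.}, 142:701--718, 2006.

\bibitem{KM}
L.~K\"uhne and J.~Maglione.
On the geometry of flag Hilbert--Poincar\'e series for matroids.
\emph{Algebr. Comb.}, 6(3):623--638, 2023. arXiv:2111.05636.

\bibitem{MV}
J.~Maglione and C.~Voll.
Flag Hilbert--Poincar\'e series and Igusa zeta functions of hyperplane
arrangements.
\emph{Israel J. Math.}, 2024.

\bibitem{Stanley:cd}
R.~P. Stanley.
Flag $f$-vectors and the cd-index.
\emph{Math. Z.}, 216:483--499, 1994.

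\bibitem{Stanley:EC1}
R.~P. Stanley.
\emph{Enumerative combinatorics, Volume 1}.
Cambridge University Press, second edition, 2012.

\end{thebibliography}

\end{document}
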